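\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand\R{{\mathbb R}}
\newcommand\Sph{{\mathbb S}}
\newcommand\op[1]{\mathop{\rm #1}\nolimits}
\newcommand\ot{\otimes}
\newcommand\p{\partial}
\newcommand\vp{\varphi}
\newcommand\we{\wedge}
\newcommand\fa{\mathfrak{a}}
\newcommand\fc{\mathfrak{c}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fl{\mathfrak{l}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fq{\mathfrak{q}}
\newcommand\fs{\mathfrak{s}}
\newcommand\fu{\mathfrak{u}}
\newcommand\fgl{\mathfrak{gl}}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\fso{\mathfrak{so}}

\begin{document}

\title[Submaximal structures on closed manifolds]{Submaximal projective and affine structures \\ on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
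We prove that on a closed manifold of dimension $n\ge12$ a projectively non-flat
connection has at most $n^2-4n+7$ linearly independent projective symmetries, and a
non-flat connection has at most $n^2-2n+2$ affine symmetries.
We also prove that the projective algebra of an indefinite metric of signature $(p,q)$
on a closed manifold of dimension $n\ge3$ has dimension at most
$\binom{p+1}2+\binom{q+1}2$. For $n\ge4$ equality holds only on finite quotients of a
product of two round spheres. All three bounds are sharp.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Gamma$ be a torsion-free connection on a connected $C^\infty$ manifold $M^n$, $n\ge3$.
We write $\fp(\Gamma)$ for the Lie algebra of vector fields on $M$ that preserve the
unparameterized geodesics, and $\fa(\Gamma)\subseteq\fp(\Gamma)$ for the subalgebra preserving
$\Gamma$. For the Levi-Civita connection of a metric $g$ these algebras are denoted by
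$\fp(g)$ and $\fa(g)$. They contain the algebra $I(g)$ of Killing fields.

The gap problem asks how large these algebras can be in the presence of curvature.
Its local solution is known. I.~Egorov \cite{E1,E2} found the sharp bounds
$\dim\fa(\Gamma)\le n^2$ for non-flat connections and $\dim\fp(\Gamma)\le n^2-2n+5$ for
projectively non-flat ones. For metrics of non-constant curvature B.~Kruglikov and
V.~Matveev \cite{KM} found the sharp bounds $n^2-3n+5$, $n^2-3n+6$ and $n^2-3n+8$ in the
Riemannian, Lorentzian and remaining signatures (the last bound goes back to J.~Mike\v{s}).
General parabolic geometries are treated in \cite{KT}.

On closed manifolds the Riemannian answer is also recorded in \cite{KM}: it is
$\binom n2+1$ for $n\ne4$. It rests on the fact that the connected projective group is then
compact. For general connections and for indefinite metrics the group can be non-compact,
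and to our knowledge the sharp bounds were not known. Our first main result solves Egorov's
problem on closed manifolds of dimension at least 12.

\begin{theorem}\label{Thm1}
Let $n\ge12$. Among torsion-free connections $\Gamma$ on closed $n$-manifolds,
the largest dimension
\begin{itemize}
\item of $\fp(\Gamma)$ is $n^2-4n+7$, \ if $\Gamma$ is not projectively flat,
\item of $\fa(\Gamma)$ is $n^2-2n+2$, \ if $\Gamma$ is not flat.
\end{itemize}
\end{theorem}

Non-flatness is required at one point only, and neither analyticity nor completeness is assumed.
Some restriction on $n$ is necessary: $\mathbb{C}P^2$ violates the first bound and $\Sph^3$
the second. We do not settle the dimensions $n<12$.

Our second main result treats indefinite metrics, in all dimensions $n\ge3$ and with no
assumption on the curvature.

\begin{theorem}\label{Thm2}
Let $g$ be a metric of signature $(p,q)$, $p,q\ge1$, on a closed manifold of dimension
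$n=p+q\ge3$. Then
$$
\dim I(g)\le\dim\fa(g)\le\dim\fp(g)\le\binom{p+1}2+\binom{q+1}2.
$$
All four numbers coincide for $\Sph^p\times\Sph^q$ with round metrics of opposite signs on the
factors. If $n\ge4$ and $\dim\fp(g)$ attains the bound, then $(M,g)$ is finitely covered by
such a product.
\end{theorem}

Thus the most symmetric closed indefinite manifolds of dimension $n\ge4$ do not have constant
curvature. For $n=3$ the Lorentzian Berger spheres attain the bound as well.
The table compares the local and the closed answers for curved structures.

\begin{center}
\renewcommand\arraystretch{1.3}
\begin{tabular}{l||c|c}
 & local & closed\\
\hline
$\fa(\Gamma)$, $n\ge12$ & $n^2$ & $n^2-2n+2$\\
\hline
$\fp(\Gamma)$, $n\ge12$ & $n^2-2n+5$ & $n^2-4n+7$\\
\hline
$\fp(g)$, Lorentzian & $n^2-3n+6$ & $\frac12(n^2-n+2)$\\
\hline
$\fp(g)$, $p,q\ge2$ & $n^2-3n+8$ & $\frac12(p^2+q^2+n)$
\end{tabular}
\end{center}

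To prove Theorem \ref{Thm1} we find a subalgebra $\fsl(m,\R)$ of symmetries and encode its
action by a flow on the fixed set of $SO(m-1)$. This device is due to F.~Uchida \cite{U};
see also \cite{So} and \cite{FM}, where invariant projective structures are classified for $m=n$.
We show that the flow has a compact attractor, that most of the remaining symmetries prescribe
Lyapunov exponents on it, and that too many prescribed exponents force the curvature to vanish.
Theorem \ref{Thm2} starts from a Borel density argument of the kind used for Lorentzian
isometry groups in \cite{Zi,AS,Ze}. The main work there concerns affine fields that are not
Killing, which do exist on closed manifolds \cite{BM}.

\section{Isotropy algebras and useful estimates}\label{S1}

For a finite-dimensional Lie algebra $\fg$ of vector fields let $\fg(x)\subset T_xM$ be the
space of their values at $x$, and $\fg_x$ the isotropy subalgebra. We call $x$ {\it regular\/}
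if $\dim\fg(\cdot)$ is constant near $x$. Regular points form a dense open set.
Let $\fn\subset\fg$ be the ideal spanned by the $\op{ad}$-nilpotent elements.

\begin{lem}\label{L1}
Let $\fg$ preserve a smooth positive density on a closed manifold $M$, and let $x$ be regular.
Then $\fg_x$ acts trivially on $\fn(x)$ and on $T_xM/\fg(x)$, and it preserves a Euclidean product
on $\fg(x)/\fn(x)$. In particular, its elements have purely imaginary spectrum on $T_xM$.
\end{lem}

\begin{proof}
Let $\op{ad}Y$ be nilpotent. Along the flow of $Y$ the isotropy algebra traces the curve
$e^{-t\op{ad}Y}\fg_x$ in a Grassmannian. Its Pl\"ucker coordinates are polynomial in $t$, so it
converges to an $\op{ad}Y$-invariant subspace. If $x$ is regular and recurrent, the limit is $\fg_x$.
By Poincar\'e recurrence and continuity, $[\fn,\fg_x]\subset\fg_x$ at all regular points.
This means that $\fg_x$ kills $\fn(x)$.

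The ideal $\fn$ contains the nilradical and the non-compact simple factors of a Levi subalgebra.
So $\fg/\fn$ has an invariant Euclidean product, and it induces one on $\fg(x)/\fn(x)$.
Finally, the orbits form a foliation near $x$, and the fields of $\fg_x$ are tangent to its leaves.
Hence they act trivially on the normal space.
\end{proof}

A symmetric matrix with purely imaginary spectrum is zero. So a linear subspace
$L\subset\fso(p,q)$ whose elements have purely imaginary spectrum meets the symmetric part of the
Cartan decomposition trivially, and
\begin{equation}\label{kappa}
\dim L\le\kappa(p,q):=\binom p2+\binom q2.
\end{equation}
For the same reason such a subspace of $\fgl(2,\R)$ has dimension at most 1.

\begin{lem}\label{L2}
A subalgebra $\fh\subset\fgl(n,\R)$ with $\dim\fh>\frac12n(n+3)$ contains, for some $m\ge4$,
a subalgebra $\fsl(m,\R)$ acting on $\R^n$ as the sum of $\R^m$ and a trivial module.
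\end{lem}

\begin{proof}
Let $V_i$ be the composition factors of $\R^n$ and $n_i=\dim V_i$. The image $\bar\fh$ of $\fh$
in $\bigoplus\fgl(V_i)$ is reductive. Let $\fh_i$ be its projections.
By \cite{D}, an irreducible subalgebra of $\fgl(l,\R)$ that does not contain $\fsl(l,\R)$ has
dimension at most $\binom{l+1}2+1$. So $\dim\fh_i\le\frac12n_i(n_i+3)$, unless $n_i\ge4$ and
$\fh_i\supset\fsl(V_i)$. In the latter case the excess is less than $\frac12\dim\fsl(V_i)$.

If the claim fails, then by Levi's theorem the simple ideal of $\bar\fh$ corresponding to such a
$V_i$ acts non-trivially on $r\ge2$ factors. It is counted $r$ times in $\sum\dim\fh_i$,
and $r-1\ge r/2$, so the overcount absorbs the excess. Thus
$\dim\fh\le\sum_{i<l}n_in_l+\frac12\sum n_i(n_i+3)=\frac12n(n+3)$.
\end{proof}

Let $W$ denote the projective Weyl tensor. Besides the Oseledets theorem we use two known results.

\begin{itemize}
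\item[(A)] If a non-zero projective field on a connected manifold of dimension $\ge3$ has
vanishing 1-jet at a point, then $W=0$ near this point \cite{NO}; see also \cite{CM}.
\item[(B)] Let $\vp_t$ be a continuous semiflow on a compact metric space, and $F_t$ a continuous
family of functions with $F_{t+t'}\le F_t\circ\vp_{t'}+F_{t'}$. Then
$\lim\frac1t\max F_t=\lim\frac1t\int F_t\,d\nu$ for some ergodic invariant probability
measure $\nu$ \cite{S}.
\end{itemize}

\section{Reduction to a flow}\label{S2}

In Sections \ref{S2}--\ref{S4} the manifold $M$ is closed, $n\ge12$, $W\not\equiv0$ and
$\fg=\fp(\Gamma)$. Aiming at a contradiction, we assume that $\dim\fg\ge n^2-4n+8$.

Identify $\fsl(m,\R)$ with the divergence-free linear vector fields on $\R^m(w_1,\dots,w_m)$,
and put
$$
\p_i=\p_{w_i},\qquad E=\sum w_i\p_i,\qquad \xi=w_1\p_1-\tfrac1{m-1}\sum_{i>1}w_i\p_i.
$$
Let $\fl=\fsl(m-1,\R)$ act on $w_2,\dots,w_m$. The stabilizer of $e_1=(1,0,\dots,0)$ is
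$\fq=\fl\ltimes\langle w_i\p_1:i>1\rangle$, and $\fq^*$ denotes its transpose.

We call a subalgebra $\fs\simeq\fsl(m,\R)$ of $\fg$, $m\ge4$, {\it admissible\/} if the principal
isotropy algebra of $\fso(m)\subset\fs$ on $M$ is $\fso(m-1)$, and
\begin{equation}\label{dec}
\fg=\fs\oplus(\R^m\ot A)\oplus(\R^{m*}\ot B)\oplus\fc
\end{equation}
as an $\fs$-module, with $A$, $B$, $\fc$ trivial.

Admissible subalgebras exist. Indeed, if $W(x)\ne0$, then $\fg_x$ embeds into $\fgl(T_xM)$ by (A),
and $\dim\fg_x\ge n^2-5n+8>\frac12n(n+3)$. This is the only place where $n\ge12$ is used.
The subalgebra of $\fg_x$ given by Lemma \ref{L2} has the required principal isotropy by the
slice theorem, and (\ref{dec}) holds because $\fg/\fg_x\subset T_xM$.

Fix an admissible $\fs$ with {\it maximal\/} $m$, and put $k=n-m$.

\begin{lem}\label{L3}
Each isotropy algebra $\fs_x\ne\fs$ is conjugate to $\fq$, $\fq^*$, $\fq+\R\xi$ or $\fq^*+\R\xi$.
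The last two types do not occur on $\op{supp}W$.
\end{lem}

\begin{proof}
By the principal orbit theorem we may assume $\fs_x\supset\fso(m-1)$.
If $\fs_x\supset\fso(m)$, the orbits of $\fso(m)$ in $T_xM$ have dimension $<m$. Then $\fs/\fs_x$
cannot be the module of traceless symmetric matrices, and so $\fs_x=\fs$.

Otherwise $\fs_x\cap\fso(m)=\fso(m-1)$ acts trivially on the slice, so $T_xM$ is the sum of
$\R^{m-1}$ and a trivial module. Since $\fs/\fs_x$ embeds into it, $\fs_x$ contains $\fl$ and one of
the two $(m-1)$-dimensional $\fl$-submodules of $\fs$. This gives the list.

Let $\fs_x=\fq+\R\xi$; the transposed case is the same. Then $T_xM=\fs(x)\oplus T'$ with $\fl$
trivial on $T'$. The fields $w_i\p_1$, $i>1$, span the $\fl$-module dual to $\fs(x)$, so their
linear parts belong to $\op{Hom}(\fs(x),T')$. They also preserve $\fs(x)$, hence vanish.
Now apply (A).
\end{proof}

The fixed set of $\fs$ is nowhere dense. So, after an outer automorphism of $\fs$ if necessary,
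there is a point with $W\ne0$ and $\fs_x=\fq$. Let $N$ be the component of $\{x:\fs_x=\fq\}$ through
this point. By Lemma \ref{L3} it is open in the fixed submanifold of $\fso(m-1)$, and $\dim N=k+1$.
The flows of $\xi$ and of $\fc$ preserve $N$, and $\xi$ has no zeros there.
Let $\vp_t$ be the flow of $\xi$, and put
$$
H=TN/\R\xi,\qquad \hat\fc=(\fc+\R\xi)|_N.
$$
The $\fs$-orbits through $N$ fill an open set, so $\fc$ embeds into $\hat\fc$.

Let $\Sigma^k\subset N$ be a small transversal to $\xi$ through a point $x$.
Near $x$ we get coordinates $(v,w)\in\Sigma\times\R^m$ on $M$, in which $x=(v_0,e_1)$,
$\fs$ acts on $w$ in the standard way, and $N=\{w_2=\dots=w_m=0\}$.
On $N$ we have $\xi=E$ and $H\simeq T\Sigma$.

Invariant tensors are easy to list in these coordinates. A $\fq$-invariant tensor extends to an
equivariant regular map on $\mathbb{C}^m\setminus0$, which is then polynomial.
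By classical invariant theory it is built from $w$, the identity of $\R^m$ and the volume form.
For the tensors below the volume form could enter only if $m=4$, as a totally skew term of $W$,
and the Bianchi identity excludes this.

The trace-free parts of the Christoffel symbols transform as a tensor under linear maps.
Hence the projective class contains a connection with geodesics
\begin{equation}\label{nf}
\ddot v+\Gamma_0(\dot v,\dot v)=0,\qquad
\ddot w+2\theta(\dot v)\,\dot w+\rho(\dot v,\dot v)\,w=0,
\end{equation}
where $\Gamma_0,\theta,\rho$ depend on $v$ only. The elements of $A$, $B$ and $\fc$ give,
respectively, fields of the form
\begin{equation}\label{fields}
Y_i=\alpha(v)\,\p_i,\qquad Z_i=w_i\bigl(\zeta+h(v)E\bigr),\qquad X=\zeta+h(v)E,
\end{equation}
with $\zeta$ a vector field on $\Sigma$. At the points of $N$ we have
\begin{multline}\label{W}
W(u,u')z=W_0(u,u')z+\beta(u',z)u-\beta(u,z)u'\\
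+\bigl(\beta(u',u)-\beta(u,u')\bigr)z,
\end{multline}
where $W_0\in TN\ot\Lambda^2H^*\ot H^*$ and $\beta\in H^*\ot H^*$. Here $H^*$ is viewed as the
annihilator of $\fs(x)$, and the last term is dictated by the Bianchi identity.
Both $W_0$ and $\beta$ are determined by $W$, so they are $\hat\fc$-invariant.
If $W_0=0$ at a point, then trace-freeness of $W$ gives $n\beta(u,z)=\beta(z,u)$, so $W=0$ there.
In particular $k\ge2$.

An element of $A$ defines a function $f$ on $N$ by $Y_1=f\xi$; locally $f=\alpha/w_1$.
An element of $B$ defines the vector field $Z=Z_1|_N$. They satisfy
\begin{equation}\label{rates}
f\circ\vp_t=e^{-t}f,\qquad (\vp_t)_*Z=e^{-t}Z.
\end{equation}

\begin{lem}\label{L4}
For all such $f$ and $Z$ we have $df\circ W_0=0$, $W_0(Z,\cdot)=0$ and $df(Z)=0$.
\end{lem}

\begin{proof}
Let $x\in N$ and $u,u',z\in T_xN$. The symmetry $Y_2-f(x)w_1\p_2$ vanishes at $x$, and its linear
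part maps $u$ to $df(u)\p_2$. Write the invariance of (\ref{W}) under it on the arguments $(u,u',z)$.
The terms with $\beta$ cancel, and $df(W_0(u,u')z)=0$ remains.

The symmetry $Z_2$ vanishes at $x$ with linear part $Z\ot dw_2$. The invariance of (\ref{W}) on the
arguments $(\p_2,\p_3,z)$ and $(\p_3,u,\p_2)$ gives $\beta(Z,\cdot)=\beta(\cdot,Z)=0$.
On $(\p_2,u,z)$ it then gives $W_0(Z,u)z=0$.

By (\ref{fields}), $[Z_1,Y_2]=df(Z)\,w_1\p_2$. The weight space of $w_1\p_2$ in (\ref{dec}) is
one-dimensional, so $df(Z)$ is constant. Suppose it equals 1. By equivariance
$$
[Y_i,Y_l]=[Z_i,Z_l]=0,\qquad [Z_i,Y_l]=\bigl(w_i\p_l-\tfrac1m\delta_{il}E\bigr)+\delta_{il}X
$$
for some $X\in\fc$. The Jacobi identity gives $[X,Y_i]=-\frac{m+1}mY_i$ and
$[X,Z_i]=\frac{m+1}mZ_i$. So $\fs$, $Y_i$, $Z_i$, $X$ span a subalgebra $\fs'\simeq\fsl(m+1,\R)$,
with $Y_i=w_{m+1}\p_i$ and $Z_i=w_i\p_{m+1}$.

For $x\in N$ the algebra $\fs'_x$ contains $\fq$, $Y_i-f(x)w_1\p_i$ and $Z_i$, $1<i\le m$.
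These generate the stabilizer of the vector $e_1+f(x)e_{m+1}$. So the principal isotropy of
$\fso(m+1)$ is $\fso(m)$. By the branching rule, $\fg/\fs'$ has only standard, dual and trivial
summands over $\fs'$, as it has over $\fs$. Thus $\fs'$ is admissible, contrary to the choice of $m$.
\end{proof}

\begin{lem}\label{L5}
For $x\in N\cap\op{supp}W$ the representation $\hat\fc_x\to\fgl(H_x)$ is faithful, and its image
does not contain the identity.
\end{lem}

\begin{proof}
Formula (\ref{nf}) defines a connection on all of $\Sigma\times\R^m$, with the symmetry $E$.
An element $X=\zeta+hE$ of $\hat\fc_x$ extends to a projective field of this connection, because
the equations are polynomial in $w$. We have $\zeta(v_0)=0$ and $h(v_0)=0$.

If $X\ne0$ acts on $H_x$ as zero, then its 1-jet at $(v_0,0)$ vanishes, and $W=0$ near $(v_0,0)$
by (A). If $X$ acts as the identity, then $X+E$ has linear part $\op{Id}$ at $(v_0,0)$.
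Its backward flow contracts a neighborhood at the rate $e^{-t}$ in all directions, so the invariant
$(1,3)$-tensor $W$ again vanishes there. In both cases scaling in $w$ shows that $W=0$ near $x$,
a contradiction.
\end{proof}

\section{The attractor and the main estimate}\label{S3}

Put $\Omega=N\cap\op{supp}W$ and consider $y\in\overline\Omega\setminus\Omega$.
Then $\fs_y\supsetneq\fq$, so by Lemma \ref{L3} the point $y$ lies in the fixed set $F$ of $\fs$.
This set is also the fixed set of $\fso(m)$, and so its components are closed submanifolds.
By continuity $\fso(m-1)$ acts on $T_yM$ as $\R^{m-1}$ plus a trivial module.
Hence $\fs$ acts as $\R^m\oplus\R^k$ or as its dual.

Since $\fq$ vanishes on $F$ and on $N$, its linear part at $y$ kills a vector transversal to $F$,
namely a limit direction of the shortest chords from $N$ to $F$. This excludes the dual module.
Thus the component of $F$ through $y$ is a hypersurface in the fixed submanifold of $\fso(m-1)$,
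and $\xi$ has the normal eigenvalue $+1$ along it.

So these components repel the flow. Removing small tubular neighborhoods of them from $\Omega$, we get
a compact forward invariant set that every orbit in $\Omega$ enters. Consequently $\Omega$ has a largest
compact $\vp_t$-invariant subset $\Lambda$, and $\Lambda$ contains the limit set $\omega(x)$ of every
$x\in\Omega$. The flows of $\hat\fc$ commute with $\vp_t$, so they preserve $\Lambda$.

Let $y\in\Lambda$, and let $f$, $Z$ come from non-zero elements of $A$, $B$.
By (\ref{rates}) and compactness $f(y)=0$. Then $df(y)\neq0$, for otherwise $Y_1$ would have
vanishing 1-jet at $y\in\op{supp}W$. Also $Z(y)\notin\R\xi$. Indeed, $Z(y)=c\,\xi$ implies
$Z(\vp_ty)=ce^t\xi$, so $c=0$, and then $Z_2$ would have vanishing 1-jet at $y$.

Put $a=\dim A$, $b=\dim B$. Near $\Lambda$ the common kernel $K\subset TN$ of all $df$ is an
invariant subbundle of corank $a$. By Lemma \ref{L4} we obtain over $\Lambda$ the invariant flag
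$$
H_2=\langle Z\rangle\ \subset\ H_1=K/\R\xi\ \subset\ H,\qquad
\op{rank}H_2=b,\quad\op{rank}H/H_1=a.
$$
Write
$$
s=a+b,\qquad j=k-s=\op{rank}H_1/H_2.
$$
By (\ref{rates}), all Lyapunov exponents on $H_2$ and on $H/H_1$ equal $-1$.

\begin{lem}\label{L6}
Let $x\in N$ and $W(x)\ne0$. Then $\omega(x)$ carries an ergodic invariant measure $\nu$ whose
exponents $\chi_1\ge\dots\ge\chi_k$ on $H$ and least exponent $\chi_*$ on $K$ satisfy
\begin{equation}\label{res}
2\chi_1+\chi_2\ge\chi_*.
\end{equation}
Moreover $j\ge1$ and $b\le k-2$.
\end{lem}

\begin{proof}
Move $x$ along its orbit, so that the forward orbit stays near $\Lambda$.
On its closure consider the subadditive family
$$
F_t=\log\bigl(\|d\vp_t|_H\|\cdot\|\Lambda^2d\vp_t|_H\|\cdot\|(d\vp_t|_K)^{-1}\|\bigr).
$$
By Lemma \ref{L4}, $W_0$ is a bounded invariant section of $K\ot\Lambda^2H^*\ot H^*$.
Hence $0<|W_0(x)|\le Ce^{F_t(x)}$, and (B) gives (\ref{res}).
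If $j=0$, the left side of (\ref{res}) is $-3$ while $\chi_*\ge-1$.
Finally, $W_0(Z,\cdot)=0$ and $W_0(x)\neq0$ imply $k-b\ge2$.
\end{proof}

Let us estimate $\hat\fc$ at $y\in\Lambda$. This algebra preserves the space of functions $f$ and the
space of fields $Z$. So $\hat\fc(y)\subset K$, and $\hat\fc_y$ preserves the flag.
If $X\in\hat\fc$ and $X(y)=c\,\xi+Z$, then $X(\vp_ty)=c\,\xi+e^{-t}Z$, and boundedness as
$t\to-\infty$ gives $Z=0$. Thus $\dim\hat\fc(y)\le j+1$. Lemma \ref{L5} gives
$\dim\hat\fc_y\le k^2-sj-1$. Since $\dim\fg=m^2-1+ms+\dim\fc$ and $n=m+s+j$, we arrive at
\begin{equation}\label{main}
\dim\fg\le n^2-(ms+2mj+sj-j+1).
\end{equation}

\section{The proof for projective symmetries}\label{S4}

Inequality (\ref{main}) can be rewritten as
$$
n^2-4n+7-\dim\fg\ge(m+j-4)s+(2m-5)j-4m+8.
$$
The right side is at least $2m-7>0$ for $j\ge3$, and it equals $(m-2)s-2\ge0$ for $j=2$, $s\ge1$.
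Both contradict our assumption, so two cases remain.

\subsection*{The case $j=1$}
Here $a\ge1$, because $b\le k-2$. Take $x$ and $\nu$ as in Lemma \ref{L6}, and let $\mu$ be the
exponent on $H_1/H_2$. By (\ref{res}), $\mu\ne-1$.

Suppose first that $s\ge2$. At a $\nu$-typical point $y$ we have the Oseledets splitting
$H_y=H^{-1}\oplus H^\mu$, with $\dim H^{-1}=s$ and $H_2\subset H^{-1}$.
The linear part of $X\in\hat\fc_y$ is invariant and bounded along the whole orbit of $y$, so it
preserves this splitting. By Lemma \ref{L5}, $\dim\hat\fc_y\le s^2-ab$.
We know that $\dim\hat\fc(y)\le2$. If $\mu\neq0$, no non-zero vector of $H_y$ has a bounded orbit,
and so $\hat\fc(y)=\R\xi$. Let $\epsilon=1$ if $\mu\ne0$, and $\epsilon=0$ otherwise. Then
$$
n^2-4n+7-\dim\fg\ge(m-2)(s-2)+ab+\epsilon-1.
$$
This can be negative only if $b=0$ and $\mu=0$. But then $2\chi_1+\chi_2=-1$ and $\chi_*=0$,
contrary to (\ref{res}).

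Now let $s=1$, so that $a=1$, $b=0$ and $\dim N=3$. Inequality (\ref{res}) reads
$\max(\mu,-1)+\mu-1\ge\min(0,\mu)$, whence $\mu>0$. Near $\Lambda$ the equation $f=0$ defines an
invariant surface, and $\mu$ is the transversal exponent of $\nu$ in this surface.
By the stable manifold theorem, the holonomy of the backward flow exponentially contracts a short
transversal through a $\nu$-typical point. By recurrence it maps this transversal into itself.
So $\nu$ is carried by a closed orbit $\gamma\subset\omega(x)$, which repels in the surface and is a
hyperbolic saddle in $N$.

If $x$ were not on the stable manifold of $\gamma$, its orbit would enter and leave a small
neighborhood of $\gamma$ infinitely often. The entry points would accumulate at a point of the local
stable manifold outside $\gamma$. Such a point is not on the surface $f=0$, whereas $\omega(x)$ is.
Thus the non-empty open set $\{W\ne0\}\subset N$ is covered by the stable manifolds of hyperbolic
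saddle orbits. These are countably many surfaces, a contradiction.

\subsection*{The case $j=2$, $s=0$}
Here $\dim N=3$, and our assumption gives $\dim\hat\fc\ge5$.
The only subalgebra of $\fgl(2,\R)$ of dimension $\ge3$ that does not contain $\op{Id}$ is
$\fsl(2,\R)$, and it preserves no line. So by Lemma \ref{L5} every $\hat\fc$-orbit in $\Lambda$ is
open in $N$. Hence $N=\Lambda$ is a closed homogeneous manifold.

Its isotropy algebra has dimension at least 2. By Lemma \ref{L1} and the remark after (\ref{kappa}),
$N$ has no invariant density. In particular $\hat\fc$ is not solvable, since a solvable group would
preserve a probability measure, and this measure would be smooth by homogeneity.

The tensor $W_0$ yields a non-zero invariant covariant tensor $\tau$ on $H$. Namely, take the
projection of $W_0$ to $H\ot\Lambda^2H^*\ot H^*\simeq H^*\ot H^*$. If it vanishes, write
$W_0=\xi\ot\tau$.

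If $\hat\fc_y=\fsl(2,\R)$, then $\tau$ is an area form. Together with $\xi$ it defines an invariant
density, which is impossible. So $\dim\hat\fc_y=2$, and $\hat\fc/\R\xi$ is a non-solvable algebra of
dimension 4. Such an algebra has a non-zero central element. It gives an invariant section of $H$,
which is non-zero by Lemma \ref{L5}. Then $\hat\fc_y$ is the full stabilizer of a vector in
$\fgl(2,\R)$. This stabilizer preserves no non-zero covariant tensor of positive degree,
contradicting the existence of $\tau$.

We have proved that $\dim\fp(\Gamma)\le n^2-4n+7$.

\subsection*{The models}
Let $\mathcal{H}^l=(\R^l\setminus0)/(w\sim2w)$ be the flat Hopf manifold.
The product connection on $\Sph^2\times\mathcal{H}^{n-2}$ is locally that of
$\Sph^2\times\R^{n-2}$, the Riemannian submaximal model of \cite{KM}. It is not projectively flat,
and it has the symmetries $\fso(3)\oplus\fgl(n-2,\R)$. Their dimension is $n^2-4n+7$.

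There is a second model, analogous to the conformal examples of \cite{F}.
On $\R^2(x)\times\R^{n-3}(w)\times\R(u)$ take the connection with geodesics
$$
\ddot x=0,\qquad\ddot w=0,\qquad\ddot u=(x_1\dot x_2-x_2\dot x_1)^2.
$$
It is Ricci-flat but not flat, so $W\not\equiv0$. It descends to the quotient of $\R^n\setminus0$ by
$(x,w,u)\mapsto(2x,2w,16u)$. So do its linear symmetries
$(x,w,u)\mapsto(Px,\,Qx+Sw,\,(\det P)^2u)$, which depend on $4+2(n-3)+(n-3)^2=n^2-4n+7$ parameters.

\section{Affine symmetries of a connection}\label{S5}

Let $\fg=\fa(\Gamma)$ have dimension greater than $n^2-2n+2$, and suppose that the curvature $R$ is
not identically zero. We repeat Sections \ref{S2} and \ref{S3} with $R$ in place of $W$.
Statement (A) is not needed, because an affine field is determined by its 1-jet.
Formula (\ref{nf}) now describes $\Gamma$ itself.

The one difference is that $R$ need not be trace-free, so in (\ref{W}) we may have $W_0=0$ and
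$\beta\ne0$. This affects only the inequality $k\ge2$ and Lemma \ref{L6}, which were not used in
deriving (\ref{main}).

We still have $j\ge1$. Indeed, if $j=0$, then (B) gives $\|d\vp_t|_H\|\le Ce^{(\varepsilon-1)t}$ and
$\|(d\vp_t|_{TN})^{-1}\|\le Ce^{(1+\varepsilon)t}$ along each forward orbit in $\Omega$, for any
$\varepsilon>0$. So both $W_0$ and $\beta$ vanish on $\Omega$, contrary to the choice of $N$.
Now (\ref{main}) gives
$$
n^2-2n+2-\dim\fg\ge(m+j-2)s+(2m-3)(j-1)\ge0,
$$
a contradiction.

The bound is attained on $\Sph^1(u)\times\mathcal{H}^{n-1}(w)$ by the connection with geodesics
$\ddot u=0$, $\ddot w=-\dot u^2w$. It has $R(\p_i,\p_u)\p_u=\p_i$ and the symmetries
$\R\oplus\fgl(n-1,\R)$. Theorem \ref{Thm1} is proved.

\section{Affine symmetries of a metric}\label{S6}

Let $(M,g)$ be as in Theorem \ref{Thm2}, $\fg=\fa(g)$ and $\kappa=\kappa(p,q)$.
The bound to be proved is $n+\kappa$. A field $X$ is affine if and only if
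$\nabla_u\nabla X=R(u,X)$, and then $\sigma(X)=\nabla X+(\nabla X)^*$ is parallel.

Let $\mathcal{J}$ be the radical of the associative algebra of parallel endomorphisms of $TM$.
It is nilpotent, and it is the kernel of the trace form. Affine transformations preserve the parallel
flag $T_i=\mathcal{J}^i\,TM$. Hence so does $\nabla X=\nabla_X-L_X$ for $X\in\fg$.

\begin{lem}\label{L7}
Let $X\in\fg$, and let $P$ be parallel and self-adjoint. Then $\sigma(X)\in\mathcal{J}$ and
$PX\in\fg$. If $P\in\mathcal{J}$, then $PX$ is $\op{ad}$-nilpotent.
\end{lem}

\begin{proof}
The function $\op{tr}(P\sigma(X))=2\op{div}(PX)$ is constant, so it vanishes on the closed $M$.
For skew $P$ this trace vanishes trivially. Thus $\sigma(X)\in\mathcal{J}$.

For large $c$ the metric $g((P+c)\,\cdot,\cdot)$ has the same connection as $g$.
The pair symmetry of both curvature tensors gives the known identity $R(u,Pu')=PR(u,u')$,
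cf.\ \cite{B}. So $PX$ is affine.

Let $\fg^l$ consist of those $Z\in\fg$ that are tangent to $T_l$ and satisfy
$\nabla Z(T_i)\subset T_{i+l}$ for all $i$. Then $\fg^0=\fg$, and $\fg^l=0$ for large $l$. We have
\begin{gather*}
[PX,Z]=\nabla Z(PX)-P\,\nabla X(Z),\\
\nabla[PX,Z]=[\nabla Z,P\,\nabla X]+P\,\nabla_X\nabla Z.
\end{gather*}
For $P\in\mathcal{J}$ these formulae show that $[PX,\fg^l]\subset\fg^{l+1}$.
\end{proof}

\begin{lem}\label{L8}
The space $K_x=\{X\in\fg_x:\nabla X(x)\text{ is self-adjoint}\}$ is zero for all $x$ in a dense
open subset of $M$.
\end{lem}

\begin{proof}
Let $O$ be a geodesically convex open set, $x\in O$, $X\in K_x$ and $P=\frac12\sigma(X)$.
Along a geodesic $\gamma(t)$ from $x$ we have $R(\dot\gamma,P\dot\gamma)=0$. So $tP\dot\gamma$ is
a Jacobi field with the same initial data as $X$, and the two coincide.
Then $\nabla_{\dot\gamma}\nabla X=0$, whence $\nabla X=P$ on $O$.

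Thus for $x\in O$ the space $K_x$ is the kernel of evaluation at $x$ on the fixed space
$\{X\in\fg:\nabla X=\frac12\sigma(X)\text{ on }O\}$. In normal coordinates and a radially parallel
frame this evaluation map depends affinely on $x$. Therefore $\dim K_x$ is minimal on a dense open
subset $O'\subset O$. Moreover, the span of the spaces $K_x$ over a non-empty open subset of $O'$
does not depend on this subset. These spans agree for overlapping sets $O$, so by connectedness
they all coincide. It follows that for $x\in O'$ and $X\in K_x$ the identity $\nabla X=P$ holds on
the whole of $M$.

The class of $X$ modulo $\op{Im}P$ is now parallel and vanishes at $x$. So at each point $X=Pu$ for
some vector $u$, and $\psi=g(Pu,u)$ is a well defined smooth function on $M$.
We have $d\psi=2g(X,\cdot)$, so $\psi$ has the parallel Hessian $2g(P\cdot,\cdot)$.
It is non-positive at a maximum of $\psi$ and non-negative at a minimum. Hence $P=0$ and $X=0$.
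\end{proof}

Fix a regular point $x$ with $K_x=0$, put $T=T_xM$, and identify $X\in\fg_x$ with $\nabla X(x)$.
The map
\begin{equation}\label{skew}
\fg_x\to\fso(T),\qquad X\mapsto X-\tfrac12\sigma(X),
\end{equation}
is injective. It preserves the spectrum, because $X$ preserves the flag $T_i$ and $\sigma(X)$ maps
$T_i$ to $T_{i+1}$. So Lemma \ref{L1} and (\ref{kappa}) give $\dim\fg_x\le\kappa$, and
$$
\dim\fa(g)\le n+\kappa.
$$

\subsection*{The case of equality}
Let $n\ge4$ and $\dim\fg=n+\kappa$. Then $\fg(x)=T$ and $\dim\fg_x=\kappa$.
Put $U=\fn(x)$, $U_0=U\cap U^\perp$ and $r=\dim U_0$. Let $(p_0,q_0)$ and $(p_1,q_1)$ be the
signatures of $U/U_0$ and $U^\perp/U_0$, so that $p=p_0+p_1+r$ and $q=q_0+q_1+r$.
By Lemma \ref{L7} and transitivity,
\begin{equation}\label{imU}
\op{Im}\sigma(Y)\subset U\quad\text{for all }Y\in\fg.
\end{equation}

By Lemma \ref{L1}, an element $X\in\fg_x$ kills $U$ and is skew for a fixed Euclidean product on
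$T/U$. Hence $\op{Im}X^*\subset U^\perp$. By (\ref{imU}) it follows that
$\op{Im}X\subset U+U^\perp$, and that $X$ is $g$-skew on $(U+U^\perp)/U\simeq U^\perp/U_0$.
So $\fg_x$ is mapped into a maximal compact subalgebra of $\fso(p_1,q_1)$, with the kernel
$\fu=\{X:\op{Im}X\subset U\}$.

For $X\in\fu$ we get $\op{Im}X^*\subset U_0$ from (\ref{imU}), so (\ref{skew}) embeds $\fu$ into
$U\we U_0$. Thus
$$
\kappa\le\kappa(p_1,q_1)+\binom r2+r(p_0+q_0),
$$
which is equivalent to
\begin{equation}\label{eq}
\binom{p_0}2+\binom{q_0}2+\binom r2+p_0p_1+q_0q_1+r(p_1+q_1)\le0.
\end{equation}
So all terms vanish, and both dimension estimates are equalities.

If $r>0$, then $r=1$ and $p_1=q_1=0$. Since $\fu$ is mapped onto $U\we U_0$, it contains
$X=u\ot g(u_0,\cdot)$ with $u\in U$ non-null and $0\ne u_0\in U_0$. The field $\sigma(X)X\in\fg_x$
has the non-zero self-adjoint linear part $X^*X$, contrary to $K_x=0$.

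So $r=0$. By (\ref{eq}) either $U=0$, or $g$ is Lorentzian and $U$ is a timelike line.
A nilpotent self-adjoint operator with image in such a $U$ is zero. Hence $\fg=I(g)$ and
$\fg_x=\fso(p)\oplus\fso(q)$.

Let $G$ be the connected isometry group. The stabilizer of $x$ normalizes $\fg_x$, so it is a closed
subgroup of $O(p)\times O(q)$. The open orbit $Gx$ has finite volume. Therefore $G$ has finite Haar
measure, so it is compact and $Gx=M$.

We obtain an invariant orthogonal splitting $TM=T_+\oplus T_-$ into definite subbundles.
Their second fundamental forms are $\fg_x$-invariant, so they vanish if $p,q\ge2$.
In the Lorentzian case, as $n\ge4$, the only invariant component is the divergence of the unit timelike
field (defined on a double cover). It is constant, hence zero. So the splitting is parallel.

Apply the de Rham theorem to the Riemannian metric obtained by changing the sign of $g$ on $T_-$.
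The universal cover is a product of two spaces of constant curvature, and by dimension $\fg$ is the
sum of their isometry algebras. Since $G$ is compact, each factor is a round sphere or a line.
Deck transformations commute with $\fg$, so $M$ is finitely covered by $\Sph^p\times\Sph^q$.

\section{Projective symmetries of a metric}\label{S7}

It remains to show that $\fp(g)\ne\fa(g)$ implies $\dim\fp(g)<n+\kappa$.
On a closed Lorentzian manifold every projective field is affine \cite[Theorem 1.2]{BMR},
so we may assume $p,q\ge2$.

The degree of mobility $D(g)$ is the dimension of the space of symmetric tensors $L$ on $M$ satisfying
\begin{equation}\label{sin}
(\nabla_zL)(u,u')=d\lambda(u)\,g(u',z)+d\lambda(u')\,g(u,z),\qquad\lambda=\tfrac12\op{tr}_gL.
\end{equation}
If an indefinite metric on a closed manifold has a geodesically equivalent metric that is not affinely
equivalent to it, then $D(g)=2$; see \cite[Section 5]{MM}, which builds on \cite{KiM}.
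So the solutions are spanned by $g$ and a tensor $L$ with non-constant $\lambda$.
By \cite[Section 1]{KM} the homotheties have codimension at most $D(g)-1$ in $\fp(g)$.
On a closed manifold they are Killing fields, and so
$$
\dim\fp(g)\le\dim I(g)+1.
$$

A Killing field $X$ acts on the solutions of (\ref{sin}), whence $X(\lambda)=c_1\lambda+c_2$.
Evaluating at a maximum and at a minimum of $\lambda$ we get $c_1=c_2=0$.
So the orbits of $I(g)$ have dimension at most $n-1$ on the non-empty open set $O$ of regular points
where $d\lambda\ne0$.

Suppose that $\dim\fp(g)\ge n+\kappa$. Then $\dim I(g)_x\ge\kappa$ for all $x\in O$.
This isotropy algebra kills $e=\op{grad}\lambda$, and its elements have purely imaginary spectrum.
Since $\kappa(p-1,q)$ and $\kappa(p,q-1)$ are less than $\kappa$, the vector $e$ is null
by (\ref{kappa}). Its stabilizer is $\fso(p-1,q-1)\ltimes(e\we e^\perp)$, and
$\kappa-\kappa(p-1,q-1)=n-2$. So (\ref{kappa}) shows that $I(g)_x\supset e\we e^\perp$.

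The tensor $L$ is invariant under $I(g)$, because its Lie derivative is a combination of $L$ and $g$
with zero trace. A symmetric tensor invariant under $e\we e^\perp$ has the form
$L=\rho\,g+\eta\,d\lambda^2$, and taking the trace gives $\lambda=\frac n2\rho$ on $O$.
Substituting a non-null vector $u=u'\in e^\perp$ into (\ref{sin}) we get $d\rho=0$.
This contradicts $d\lambda\neq0$, and Theorem \ref{Thm2} is proved.

\end{document}
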